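\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Largest angular gaps of random polynomials]{The largest angular gaps between roots of a random polynomial}
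\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the widest root-free sectors of a random polynomial of degree $n$ with i.i.d.\ centred real coefficients, such as random signs. Assuming a finite moment of some order greater than two, the largest gap between the arguments of the roots is $(2\sqrt2\,\pi/e+o(1))\sqrt{\log n}/n$ with high probability. The positions and rescaled lengths of the largest gaps have a Poisson limit, and the rescaling does not depend on the law of the coefficients. The constant comes from a sharp hole estimate: the complex Gaussian analytic function with sinc covariance has no zero in a vertical strip of half-width $r$ with probability $\exp(-2e^2r^2/\pi^2+O(r\log r))$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_0,\xi_1,\ldots$ be i.i.d.\ real random variables, and let $P_n(w)=\sum_{k=0}^n\xi_kw^k$ be the associated Kac polynomial; random signs give the random Littlewood polynomial. The arguments of the non-zero roots of $P_n$ cut the circle $\R/2\pi\Z$ into arcs, which we call \textit{gaps}. A gap thus corresponds to a maximal open sector, with vertex at the origin, in which $P_n$ does not vanish. We ask for the length $\Delta_n$ of the largest gap, and for the joint behaviour of the largest few.

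\smallskip
There are two natural points of comparison. For $n$ independent uniform angles, the largest gap is asymptotic to $2\pi(\log n)/n$. For the eigenangles of a Haar unitary matrix, repulsion reduces it to $\sqrt{32\log n}/n$ \cite{BB}, and the largest gaps have a Poisson limit \cite{FW}; both results use the determinantal structure of the eigenvalues. Without such structure, a Poisson limit was recently obtained by Feng and Muirhead \cite{FM} for the largest gaps between real zeros of a stationary Gaussian process.

\smallskip
For polynomials the classical tool is the Erd\H{o}s--Tur\'an inequality \cite{ET}, which gives $\Delta_n=O(\sqrt{(\log n)/n})$ when the coefficients are $\pm1$. The same rate holds for the expected angular discrepancy under mild assumptions on the coefficients \cite{PS}. The local picture is also well understood: most roots lie within $O(1/n)$ of the unit circle \cite{SV,IZ}, and their correlations at this scale are universal \cite{TV}. These results do not locate $\Delta_n$, which is decided by events of probability about $1/n$ that involve roots of every modulus. We are not aware of an earlier determination of the order of $\Delta_n$, even for Gaussian coefficients.

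\smallskip
In this paper we show that
\[ \frac{n\Delta_n}{\sqrt{\log n}}\longrightarrow\frac{2\sqrt2\,\pi}{e}=3.268\ldots\qquad\text{in probability,} \]
and we prove a universal Poisson limit for the largest gaps. No smoothness of the coefficient law is needed.

\smallskip
Other extremal statistics of the roots have been settled in recent years. The roots closest to the unit circle form a Poisson process at scale $n^{-2}$ \cite{MS,CNYZ}. Michelen and Yakir \cite{MY} proved that the \textit{smallest} distances between roots form a Poisson process at scale $n^{-5/4}$. Those events can be read off from the first few derivatives of $P_n$ at a point, whereas a large gap constrains a number of derivatives that grows with $n$.

\subsection{Main results}
We assume throughout that
\begin{equation}\label{e:ass}
\E[\xi_0]=0,\qquad \E[\xi_0^2]=1,\qquad \E[|\xi_0|^\nu]<\infty\quad\text{for some }\nu>2 .
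\end{equation}
The rescaling is defined through the local limit of $P_n$ at a non-real point of the unit circle. This is the \textit{Paley--Wiener Gaussian analytic function}
\[ F(z)=\int_{-1}^1e^{itz}\,dW(t),\qquad \E\big[F(z)\overline{F(z')}\big]=\frac{\sin(z-\overline{z'})}{z-\overline{z'}}, \]
where $W$ is complex white noise of intensity $dt/2$. The set $\cX=\{\re z:F(z)=0\}$ is a stationary point process on $\R$. It is locally finite, since by the Edelman--Kostlan formula a vertical strip of unit width contains $1/\pi$ zeros on average (see \cite{Fe}). Let
\[ G(r)=\P\big[F\text{ has no zero in the strip }|\re z|\le r\big], \]
and let $\lambda(r)$ be the mean number, per unit length, of gaps of $\cX$ whose half-length exceeds $r$. Our \textit{scaling function} is the non-increasing function
\[ \Lambda(s)=\tfrac{\pi}{2}\,\lambda(s/4). \]

The roots of $P_n$ are symmetric under conjugation, so we only list the gaps whose midpoint lies in $[0,\pi]$. Denote their midpoints by $\vartheta_j$ and their lengths by $\Delta_{n,j}$, and set
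\[ \Psi_n=\sum_j\delta_{(\vartheta_j/\pi,\ n\Lambda(n\Delta_{n,j}))}. \]
Large gaps correspond to small values of the second coordinate. We ignore the event that $P_n$ has fewer than two non-zero coefficients, whose probability tends to zero.

\begin{theorem}\label{t:main}
Suppose \eqref{e:ass} holds. Then, as $n\to\infty$, $\Psi_n$ converges in law in the vague topology to the Poisson point process on $[0,1]\times[0,\infty)$ with Lebesgue intensity.
\end{theorem}

The size of the gaps is then governed by the decay of $\lambda$, which is our second result.

\begin{theorem}\label{t:hole}
Let $\gamma=2e^2/\pi^2$. As $r\to\infty$,
\[ -\log G(r)=\gamma r^2+O(r\log r)\qquad\text{and}\qquad-\log\lambda(r)=\gamma r^2+O(r\log r). \]
\end{theorem}

The smallest second coordinate of a point of $\Psi_n$ is $n\Lambda(n\Delta_n)$, and Theorem \ref{t:hole} gives $-\log\Lambda(s)=e^2s^2/(8\pi^2)+O(s\log s)$. Hence:

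\begin{corollary}\label{c:main}
Suppose \eqref{e:ass} holds. Then $-\log\Lambda(n\Delta_n)-\log n$ converges in law to a standard Gumbel variable. Moreover there is an absolute constant $C$ such that, with probability tending to one,
\[ \Big|\,n\Delta_n-\frac{2\sqrt2\,\pi}{e}\sqrt{\log n}\,\Big|\le C\log\log n . \]
\end{corollary}

We expect that $\Delta_n$ also has a Gumbel limit under an affine rescaling. This would require finer information on $\lambda$ than Theorem \ref{t:hole} provides, and we do not prove it.

\subsection{Sketch of the proof and outline}
Section \ref{s:prelim} expands $F$ in spherical Bessel functions. In this basis one sees that the $k$-th Taylor coefficient of $F$, given the earlier ones, has standard deviation about $(e/2k)^k$.

\smallskip
Section \ref{s:gap} proves Theorem \ref{t:hole}. The strip has conformal radius $4r/\pi$ at the origin. After transplanting $F$ to the unit disc, the standard deviation above becomes $(m/k)^k$, where $m=2er/\pi$. If $F$ has no zero, Carath\'eodory's inequality confines each coefficient to a disc of radius $r^{O(1)}$. This costs $\prod_{k<m}(k/m)^{2k}\approx e^{-m^2/2}=e^{-\gamma r^2}$. For the matching lower bound we take a Bessel function with a zero of order about $m$ at the origin, and spread this zero over the boundary of the strip according to harmonic measure. The closest earlier results concern the Gaussian entire function. There the order of the hole probability was found in \cite{ST} and the sharp constant in \cite{Ni}, also by a volume estimate, and non-circular holes were studied in \cite{NW}. Gaps between the \textit{real} zeros of the real sinc process have probability only exponentially small \cite{ABMO}.

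\smallskip
For Theorem \ref{t:main} we use the scheme of \cite{FM}, which builds on \cite{FW}. The gap intensity serves as scaling function, and the method of moments is fed by two estimates: absence of clustering, and splitting with multiplicative error. The first is proved in Section \ref{s:clus}. It rests on the inequality $m<2r$, that is, on $e<\pi$. The second is proved in Section \ref{s:split}. There we borrow from \cite{FM} the idea of bounding the derivative of a small probability along an interpolation by that probability itself. We combine it with Lindeberg's replacement method, which yields universality at the same time.

\smallskip
Section \ref{s:pois} completes the proof. One further difficulty arises there. Roots far from the unit circle obey no universal law, yet any one of them can destroy a gap. We show that their arguments are confined to a small set determined by a small fraction of the coefficients, and we then resample those coefficients.

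\section{Preliminaries}\label{s:prelim}

In Sections \ref{s:prelim}--\ref{s:clus} the parameter $r$ is sufficiently large, and
\[ m=2er/\pi,\qquad\text{so that}\qquad m^2/2=\gamma r^2\quad\text{and}\quad1.73r<m<1.74r . \]
The constants $c,C>0$ and those implicit in $O(\cdot)$ are absolute unless stated otherwise.

\subsection{The Bessel basis}
Let $\cH$ be the space of entire functions of exponential type at most one with $\|h\|^2=\pi^{-1}\int_\R|h|^2<\infty$. By the Paley--Wiener theorem, $\varphi\mapsto\frac12\int_{-1}^1e^{itz}\varphi(t)\,dt$ is an isometry from $L^2([-1,1],dt/2)$ onto $\cH$. The orthonormal Legendre polynomials $\varphi_k$ satisfy $|\varphi_k|\le\sqrt{2k+1}$ on $[-1,1]$, and their images are
\[ e_k=i^k\sqrt{2k+1}\,j_k,\qquad j_k(z)=\sqrt{\pi/(2z)}\,J_{k+1/2}(z). \]
Thus $e^{itz}=\sum_k\varphi_k(t)e_k(z)$, and $F=\sum_k\zeta_ke_k$ where the $\zeta_k$ are independent with density $\pi^{-1}e^{-|z|^2}$. We write $F_{>M}=\sum_{k>M}\zeta_ke_k$.

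We use the following classical facts \cite{Wa}. The Taylor series of $j_k$ starts with $z^k/(2k+1)!!$, all zeros of $j_k$ are real, and
\begin{gather}
|j_k(z)|\le e^{|\im z|}\min\big\{1,(e|z|/2k)^k\big\},\label{e:jbound}\\
j_{k-1}(z)+j_{k+1}(z)=\frac{2k+1}{z}\,j_k(z),\qquad\frac{j_{k+1}(z)}{j_k(z)}=\sum_\alpha\frac1{\alpha-z},\label{e:rec}
\end{gather}
where $\alpha$ runs over the non-zero zeros of $j_k$ and the terms $\pm\alpha$ are paired. The function $u(x)=xj_k(x)$ satisfies
\begin{equation}\label{e:ode}
u''+\big(1-k(k+1)/x^2\big)u=0,\qquad u(x)^2+u'(x)^2\to1\quad\text{as }x\to\infty .
\end{equation}

Since $e_k$ vanishes to order exactly $k$ at the origin, the first $p$ coordinates of a function in the basis $(e_k)$ determine its first $p$ Taylor coefficients through a triangular map. The diagonal entries have modulus $\sigma_k=\sqrt{2k+1}/(2k+1)!!$. In particular, $h\in\cH$ vanishes to order at least $p$ at the origin if and only if it is orthogonal to $e_0,\ldots,e_{p-1}$.

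If $R=4r/\pi+O(1)$ and $1\le k\le2r$, Stirling's formula gives $\log(\sigma_kR^k)=k\log(m/k)+O(\log r)$. Hence, for $1\le p\le2r$,
\begin{equation}\label{e:stirling}
\prod_{k<p}(\sigma_kR^k)^{-2}=\exp\big(-p^2\log(m/p)-p^2/2+O(r\log r)\big).
\end{equation}

For $k\ge-1$ let $K_k(z)=\sum_{l>k}|e_l(z)|^2$ be the variance of $F_{>k}(z)$. In particular
\begin{equation}\label{e:K}
\frac{c\,e^{2|\im z|}}{1+|z|}\le K_{-1}(z)=\frac{\sinh(2\im z)}{2\im z}\le e^{2|\im z|}.
\end{equation}

\begin{lemma}[Variance of the tail]\label{l:var}
Let $k\ge0$ and $\Omega_k=\{z:\dist(z,\R\setminus(-k,k))\ge|z|/2\}$.
\begin{enumerate}
\item If $z\in\Omega_k$, then $K_k(z)\le C|z||j_k(z)|^2$.
\item If $k\le5r$ and $|z|\ge r$, then $K_k(z)\ge c|z||j_k(z)|^2$ and $K_k(z)\ge e^{-Cr^2/|z|}K_{-1}(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply the recurrence in \eqref{e:rec} at index $l$ by $\overline{j_l(z)}$, take imaginary parts, and sum over $l>k$. The sum telescopes to $\im(j_{k+1}\overline{j_k})=K_k\im z/|z|^2$. By the second formula in \eqref{e:rec}, and by continuity on the real axis,
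\[ K_k(z)=|z|^2\sum_\alpha\Big|\frac{j_k(z)}{z-\alpha}\Big|^2 . \]
By Sturm comparison in \eqref{e:ode}, the $\alpha$ satisfy $|\alpha|\ge\max\{k,\pi\}$, are at least $\pi$ apart, and meet every interval of length $2\pi$ in $[2k,\infty)$. The first two properties give $\sum_\alpha|z-\alpha|^{-2}\le C/(1+|z|)$ on $\Omega_k$, which proves (1). Under the hypotheses of (2), the third property provides $c|z|$ zeros in $[10|z|,20|z|]$, which gives the first bound in (2). This bound implies $K_{l-1}=K_l+(2l+1)|j_l|^2\le(1+Cr/|z|)K_l$ for $0\le l\le k$, and the second bound follows.
\end{proof}

\subsection{Tame functions}
We say that $f=\sum_ka_ke_k$ is \textit{$r$-tame} if $|a_k|\le r^2(k+1)$ for all $k\ge0$. By \eqref{e:jbound} and Cauchy's estimate, such a function satisfies
\begin{gather}
|f(z)|+|f'(z)|\le Cr^2(1+|z|)^3e^{|\im z|}\qquad\text{for all }z,\label{e:tame}\\
\Big|\sum_{k\ge M}a_ke_k(z)\Big|\le Cr^2e^{-M}e^{|\im z|}\qquad\text{for }|z|\le M/5.\label{e:tail}
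\end{gather}
The probability that $F$ is not $r$-tame is at most $2e^{-r^4}$.

\subsection{Zeros far from the real axis}
Let $\Gamma_Y=\{z:|\re z|\le|\im z|,\ |\im z|\ge Y/2\}$.

\begin{lemma}[Distant zeros]\label{l:far}
Fix $A>0$. Let $1\le M\le5r$ and $Y\ge r^{3/2}$, and let $h$ be a deterministic entire function. Suppose that $U=h/j_M$ satisfies either $|U(z)|\le|z|^{1/2}$ throughout $\Gamma_Y$, or $|U(z)|\ge|z|^{-A}$ throughout $\Gamma_Y$. Then, for $r\ge r_0(A)$,
\[ \P\big[h+F_{>M}\text{ has a zero with }|\re z|\le4r\text{ and }|\im z|\ge Y\big]\le rY^{-4/5}. \]
\end{lemma}

\begin{proof}
Let $T=F_{>M}/j_M$. By Lemma \ref{l:var}, $c|z|\le\E|T(z)|^2\le C|z|$ on $\Gamma_Y$. Take $z_1\in\Z+i\Z$ with $|\re z_1|\le4r+1$ and $t=|\im z_1|\ge Y-1$. The disc $D(z_1,t/4)$ lies in $\Gamma_Y$. By the sub-mean value inequality for $|T|^{200}$ and Markov's inequality, $|T|\le t^{0.51}$ on $D(z_1,t/5)$ outside an event of probability $O(t^{-2})$. Suppose this bound holds, so that $|T'|\le Ct^{-0.49}$ on $D(z_1,1)$. Suppose also that $U+T$ vanishes at some $z_0\in D(z_1,1)$.

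We claim that $|U'|\le t^{-0.48}$ on $D(z_1,1)$. Under the first hypothesis this is Cauchy's estimate. Under the second, $\log|U|+A\log(2t)$ is non-negative and harmonic on $D(z_1,t/4)$. It is $O_A(\log t)$ at $z_0$, because $|U(z_0)|=|T(z_0)|\le t^{0.51}$. Harnack's inequality gives $|U'/U|=O_A(t^{-1}\log t)$ on $D(z_1,1)$. So $|U|\le2t^{0.51}$ there, and the claim follows.

Consequently $|U(z_1)+T(z_1)|\le2t^{-0.48}$. This has probability $O(t^{-1.96})$, since $T(z_1)$ has density at most $C/t$. Summing over $z_1$ gives the bound $O(rY^{-0.96})$.
\end{proof}

\section{The gap probability}\label{s:gap}

We prove the upper bound in Theorem \ref{t:hole} in a form that survives small perturbations. Let $D_r$ be the image of the unit disc under the conformal map
\[ \psi(u)=\frac{4r}\pi\arctan\big((1-1/r)u\big). \]
Then $D_r\subset\{|\re z|<r,\ |z|\le r\log r\}$. Let $\cV_r$ be the set of $r$-tame functions $g$ for which there is a zero-free holomorphic function $f$ on $D_r$ with $\sup_{D_r}|f-g|<e^{-r^{3/2}}$.

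\begin{proposition}[Volume bound]\label{p:vol}
For each integer $1\le p\le m$ there is a Borel set $\cK_{r,p}\subset\CC^p$ which contains the vector of the first $p$ coordinates of every $g\in\cV_r$, and whose volume is at most
\[ \exp\big(-p^2\log(m/p)-p^2/2+O(r\log r)\big). \]
\end{proposition}

\begin{proposition}[Lower bound]\label{p:lower}
We have $G(r)\ge\exp(-\gamma r^2-O(r\log r))$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:hole} assuming Propositions \ref{p:vol} and \ref{p:lower}]
The density of $(\zeta_k)_{k<p}$ is at most one. So, with $p=\lfloor m\rfloor$,
\begin{equation}\label{e:upper}
\P[F\in\cV_r]\le\P\big[(\zeta_k)_{k<p}\in\cK_{r,p}\big]\le\exp\big(-\gamma r^2+O(r\log r)\big).
\end{equation}
As $G(r)\le\P[F\in\cV_r]+2e^{-r^4}$, the statement about $G$ follows. In particular $\cX$ is almost surely non-empty, and stationarity gives $G(r)=2\int_r^\infty\lambda$. Since $\lambda$ is non-increasing,
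\[ s^{-1}\big(G(r)-G(r+s)\big)\le2\lambda(r)\le G(r-1)\qquad\text{for }s>0. \]
Take $s=C\log r$, with $C$ so large that $G(r+s)\le G(r)/2$.
\end{proof}

\subsection{Proof of Proposition \ref{p:vol}}
Let $g\in\cV_r$, let $f$ be as in the definition, and write $g\circ\psi=\sum_kb_ku^k$. The map from the first $p$ coordinates of $g$ to $(b_k)_{k<p}$ is triangular, with diagonal entries of modulus $\sigma_k\psi'(0)^k$. By \eqref{e:stirling} it suffices to confine $(b_k)_{k<p}$ to a fixed set of volume $e^{O(r\log r)}$.

By \eqref{e:tame}, the harmonic function $H=2r\log r-\log|f\circ\psi|$ is positive on the unit disc. Harnack's inequality gives $H(0)/3\le H(u)\le3H(0)$ for $|u|\le1/2$.

Suppose first that $H(0)>r^{4/3}$. Then $|g\circ\psi|\le e^{-r^{4/3}/4}$ for $|u|\le1/2$. By Cauchy's estimate $|b_k|\le1$ for all $k<p$, and this defines a set of volume $\pi^p$.

Suppose now that $H(0)\le r^{4/3}$. For $|u|\le1/2$ we have $|f\circ\psi|\ge e^{-3r^{4/3}}$, and so $|(g/f)\circ\psi-1|\le e^{-r^{3/2}/2}$. Hence $b_0\neq0$, and on this disc we may write
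\[ g\circ\psi=b_0\exp\Big(\sum_{k\ge1}c_ku^k\Big). \]
By Carath\'eodory's inequality for functions with positive real part, the non-constant Taylor coefficients of $\log(f\circ\psi)$ have modulus at most $2H(0)$. Applying Cauchy's estimate to $\log((g/f)\circ\psi)$, we get
\[ |c_k|\le2H(0)+2^{k+1}e^{-r^{3/2}/2}\le r^2\qquad\text{for }1\le k<p . \]
Also $|b_0|=|g(0)|\le r^2$, and $b_k-b_0c_k$ is a function of $b_0,\ldots,b_{k-1}$. So each $b_k$ lies in a disc of radius $r^4$ determined by its predecessors. By Fubini's theorem this defines a set of volume at most $(\pi r^8)^p$. \qed

\subsection{Proof of Proposition \ref{p:lower}}
Let $R=4(r+1)/\pi$, so that $\tan(z/R)$ maps the strip $S=\{|\re z|<r+1\}$ onto the unit disc. Let $d=m+O(1)$ be the least even integer with $d\ge eR/2$.

\smallskip\noindent\textbf{Step 1: points on the boundary.}
The harmonic measure $\omega$ of $S$ at the origin has density $(\pi R\cosh(2\im w/R))^{-1}$ on each boundary line. Let $V(z)=-\log|\tan(z/R)|$ on $S$, and $V=0$ elsewhere. Then $V\ge0$ and
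\[ \int\log|z-w|\,d\omega(w)=\log|z|+V(z), \]
where the right side is read as $\log R$ at $z=0$. Indeed this is the Poisson representation of $\log|z-\cdot|$ at the origin, after adding the Green function with pole at $z$ when $z\in S$.

Cut each boundary line into $d/2$ intervals of $\omega$-measure $1/d$, and let $z_1,\ldots,z_d$ be the $\omega$-medians of these intervals (the Fej\'er points of the strip). They are at least $2$ apart, and $|z_l|=O(r\log r)$. We claim that, uniformly in $z\in\CC$,
\begin{equation}\label{e:fejer}
\sum_{l=1}^d\log^+|z-z_l|=d\big(\log|z|+V(z)\big)+O(\log r).
\end{equation}
For $|z|\ge r^3$, both the sum and $d(\log|z|+V(z))$ equal $d\log|z|+O(1)$. For $|z|\le r^3$, compare the sum with $d\int\log^+|z-w|\,d\omega(w)$. On the bounded intervals the total error is at most the variation of $\log^+|z-\cdot|$ over their union, which is $O(\log r)$. On each of the four unbounded intervals both contributions are $O(\log r)$. Finally, replacing $\log^+$ by $\log$ in the integral costs $O(1)$, because $\omega$ has density $O(1/d)$. This proves \eqref{e:fejer}.

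\smallskip\noindent\textbf{Step 2: a family of zero-free functions.}
Let $q(z)=\prod_l(z-z_l)$. For complex parameters $a=(a_0,\ldots,a_d)$ with $|a_l|\le1/(4d)$, define
\[ q_a(z)=q(z)\Big(1+a_0+\sum_{l=1}^d\frac{a_l}{z-z_l}\Big),\qquad u_a(z)=r^{-A_1}z^{-d}j_d(z)\,q_a(z). \]
Here and below $A_1,A_2,A_3$ are absolute constants, chosen in this order. The function $u_a$ is entire, and \eqref{e:fejer} gives $|u_a|\le r^{C-A_1}|j_d|e^{dV}$. For real $x\in S$ we have $|\tan(x/R)|\ge|x|/R$, so \eqref{e:jbound} gives
\[ |j_d(x)|e^{dV(x)}\le(eR/2d)^d\le1 . \]
Since also $\|j_d\|\le1$, we can fix $A_1$ so that $u_a\in\cH$ and $\|u_a\|\le1/2$.

Let $Y=r^{3/2}$ and $Q=\{|\re z|\le r,\ |\im z|\le Y\}$. On $Q\cup\Gamma_Y$ we have $|z-z_l|\ge1$ for all $l$, and so $|q_a|\ge|q|/2$. Hence $u_a(0)\neq0$, and \eqref{e:fejer} gives $|u_a|\ge2r^{-A_2}|j_d|$ on $Q\cup\Gamma_Y$.

Since $d>1.7(r+1)$, both $\Gamma_Y$ and the $1$-neighbourhood of $Q$ lie in $\Omega_k$ for all $k\ge d$. For $d<k\le2d$, Lemma \ref{l:var} therefore gives
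\begin{equation}\label{e:ratio}
|e_k|^2\le K_d\le Cr^{3/2}|j_d|^2\ \text{ on }Q,\qquad|j_k|^2\le\frac{CK_k}{|z|}\le\frac{CK_d}{|z|}\le C|j_d|^2\ \text{ on }\Gamma_Y .
\end{equation}
For further complex parameters $|b_k|\le r^{-A_3}$, set
\[ h=u_a+\sum_{d<k\le2d}b_ke_k . \]
If $A_3$ is large enough, then $\|h\|\le1$, $h(0)\neq0$, and $|h|\ge r^{-A_2}|j_d|$ on $Q\cup\Gamma_Y$.

\smallskip\noindent\textbf{Step 3: adding the random tail.}
On the $1$-neighbourhood of $Q$, Lemma \ref{l:var}(1) gives $K_{k-1}=K_k+(2k+1)|j_k|^2\ge(1+cr^{-1/2})K_k$ for $d<k\le2d$. Hence $K_{2d}\le e^{-c\sqrt r}|j_d|^2$ there. On this set $j_d$ vanishes only at the origin, so $F_{>2d}/j_d$ is holomorphic. By the sub-mean value inequality, $\sup_Q|F_{>2d}/j_d|<r^{-A_2}$ with probability $1-o(1)$. In that case $h+F_{>2d}$ has no zero in $Q$.

By \eqref{e:ratio}, $|h/j_{2d}|\ge cr^{-A_2}\ge|z|^{-A_2}$ on $\Gamma_Y$. So by Lemma \ref{l:far}, the probability of a zero with $|\re z|\le r$ and $|\im z|\ge Y$ is at most $r^{-1/5}$. Writing $\cA$ for the set of functions with no zero in $\{|\re z|\le r\}$, we have shown that $\P[h+F_{>2d}\in\cA]\ge1/2$.

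Let $h_*$ be the orthogonal projection of $h$ onto the span of $e_0,\ldots,e_{2d}$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[ \P[h_*+F_{>2d}\in\cA]\ge e^{-2\|h-h_*\|^2}\,\P[h+F_{>2d}\in\cA]^2\ge c . \]
Now condition on $(\zeta_k)_{k\le2d}$, whose density on the unit ball is at least $e^{-Cr}$. We find that $G(r)$ is at least $e^{-Cr}$ times the volume of the set of all $h_*$, viewed as a subset of $\CC^{2d+1}$.

\smallskip\noindent\textbf{Step 4: the volume.}
The parameters $(a,b)$ range over a set of volume $e^{-O(r\log r)}$. The map $(a,b)\mapsto h_*$ is affine and block triangular, and its block corresponding to $b$ is the identity. The map from $a$ to the coefficients of $q_a$ has determinant of modulus $\prod_{l<l'}|z_l-z_{l'}|$, as one sees by evaluating the polynomials $q(z)/(z-z_l)$ at $z_1,\ldots,z_d$. The map from these coefficients to the first $d+1$ coordinates of $u_a$ is triangular, with diagonal entries of modulus $r^{-A_1}/((2d+1)!!\,\sigma_k)$. So the real Jacobian is
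\[ \prod_{l\neq l'}|z_l-z_{l'}|\ \prod_{k\le d}\big(r^{A_1}(2d+1)!!\,\sigma_k\big)^{-2}. \]
Applying \eqref{e:fejer} at each $z_l$, and then at the origin, we get
\[ \prod_{l\ne l'}|z_l-z_{l'}|=r^{O(d)}\prod_l|z_l|^d=r^{O(d)}R^{d^2}. \]
Moreover $(2d+1)!!=r^{O(1)}R^d$. The Jacobian is therefore $r^{O(d)}\prod_{k\le d}(\sigma_kR^k)^{-2}$. By \eqref{e:stirling} this equals $\exp(-\gamma r^2+O(r\log r))$. \qed

\subsection{Stability of gaps}
The bound \eqref{e:upper} only involves the first $\lfloor m\rfloor$ coordinates. We now use the remaining ones to show that a large gap is rarely degenerate.

\begin{lemma}\label{l:stab}
There is $C_0>0$ such that the following hold with $\bar G=\exp(-\gamma r^2+C_0r\log r)$.
\begin{enumerate}
\item Both $G(r)$ and $\P[F\in\cV_r]$ are at most $\bar G$.
\item If $Y\ge r^{10}$, then
\[ \P\big[F\in\cV_r,\ F\text{ has a zero with }|\re z|\le4r\text{ and }|\im z|\ge Y\big]\le\bar GY^{-4/5}. \]
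\item Let $r\le|z_1|,|z_2|\le T$, $|z_1-z_2|\ge1$ and $\eta>0$, and let $B_l=\{|F(z_l)|\le\eta e^{|\im z_l|}\}$. Then
\[ \P[F\in\cV_r,\ B_1]\le\bar GT\eta^2\qquad\text{and}\qquad\P[F\in\cV_r,\ B_1\cap B_2]\le\bar GT^6\eta^4 . \]
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) was proved above. For the others let $p=\lfloor m\rfloor$, and condition on a value of $(\zeta_k)_{k<p}$ in $\cK_{r,p}$ with $|\zeta_k|\le r^2(k+1)$. By \eqref{e:upper} it suffices to bound the conditional probabilities of the additional events, and factors $e^{O(r)}$ may be absorbed into $\bar G$.

(2) Let $h=\sum_{k<p}\zeta_ke_k$, so that $\|h\|\le Cr^{7/2}$. On $\Gamma_Y$, Lemma \ref{l:var} gives
\[ \sum_{k<p}|e_k|^2=K_{-1}-K_{p-1}\le Cr^2|z|^{-1}K_{p-1}\le Cr^2|j_{p-1}|^2 . \]
Hence $|h/j_{p-1}|\le Cr^{9/2}\le|z|^{1/2}$ on $\Gamma_Y$, and Lemma \ref{l:far} applies.

(3) A complex Gaussian of variance $v$, with any mean, has modulus at most $s$ with probability at most $s^2/v$. By Lemma \ref{l:var}(2) and \eqref{e:K},
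\[ K_{p-1}(z_l)\ge K_p(z_l)\ge e^{-Cr}T^{-1}e^{2|\im z_l|}. \]
The conditional variance of $F(z_1)$ is $K_{p-1}(z_1)$, so the first bound follows.

If we also condition on $F(z_1)$, the variance of $F(z_2)$ is the supremum of $|h(z_2)|^2/\|h\|^2$ over non-zero $h\in\cH$ that vanish at $z_1$ and vanish to order at least $p$ at the origin. Take
\[ h(z)=(1-z_1/z)\,h_0(z),\qquad h_0=\sum_{k>p}\overline{e_k(z_2)}\,e_k . \]
Here $h_0(z_2)=\|h_0\|^2=K_p(z_2)$, and the recurrence in \eqref{e:rec} gives $\|h_0(z)/z\|\le\|h_0\|$. So $\|h\|\le2T\|h_0\|$ and $|h(z_2)|\ge K_p(z_2)/T$. The variance is thus at least $K_p(z_2)/(4T^4)$, and the second bound follows.
\end{proof}

\begin{lemma}[Regularity of $\lambda$]\label{l:reg}
Let $\delta=e^{-r^{3/2}}$. For every $\rho\in[r+1,2r]$,
\[ \lambda(\rho)-\lambda(\rho+2\delta)\le\bar Ge^{-r^{4/3}/2}. \]
\end{lemma}

\begin{proof}
The left side is the intensity of the gaps of $\cX$ with half-length in $(\rho,\rho+2\delta]$. At most one such gap has its midpoint in $[0,1]$. If one does and $F$ is $r$-tame, then $F\in\cV_r$. Let $Y=e^{r^{4/3}}$. By Lemma \ref{l:stab}(2), the gaps with an endpoint coming from a zero with $|\im z|\ge Y$ have intensity at most $\bar GY^{-4/5}+2e^{-r^4}$.

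By stationarity, the intensity of the remaining gaps is $\delta^{-1}$ times the probability that one of them has its midpoint in $[0,\delta]$. On that event $F$ has a zero within $3\delta$ of each of the two segments $\{\re z=\pm\rho,\ |\im z|\le Y\}$. Choose a $\delta$-net of $O(Y/\delta)$ points in each segment. If $F$ is $r$-tame, then by \eqref{e:tame} each net contains a point at which $|F(z)|\le Y^4\delta e^{|\im z|}$. By Lemma \ref{l:stab}(3), the intensity is at most
\[ \delta^{-1}\big(C(Y/\delta)^2\,\bar GY^6(Y^4\delta)^4+2e^{-r^4}\big)\le C\bar GY^{24}\delta . \]
Adding the two contributions proves the lemma.
\end{proof}

\section{Absence of clustering}\label{s:clus}

We next show that two disjoint gaps are much less likely than one. The same argument handles the roots near $\pm1$. There the local limit of $P_n$ is $F^\R(z)=\int_{-1}^1e^{itz}\,dW^\R(t)$, where $W^\R$ is \textit{real} white noise of intensity $dt/2$.

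\begin{proposition}\label{p:clus}
Uniformly in $x\in\R$,
\begin{align*}
\P\big[F\in\cV_r,\ F(x+\cdot)\in\cV_r\big]&\le\exp\big(-1.01\gamma r^2+O(r\log r)\big)&&\text{if }|x|\ge2r,\\
\P\big[F^\R(x+\cdot)\in\cV_r\big]&\le\exp\big(-0.01\gamma r^2+O(r\log r)\big)&&\text{if }|x|\ge r .
\end{align*}
\end{proposition}

\begin{lemma}\label{l:gram}
Let $1\le q\le p\le m$ and $|x|\ge2r$. The Gram matrix $\Sigma$ of the functions $(e_k)_{k<p}$ and $(e_k(\cdot-x))_{k<q}$ in $\cH$ satisfies $\det\Sigma\ge10^{-q^2}e^{-O(r\log r)}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:clus} assuming Lemma \ref{l:gram}]
Let $p=\lfloor m\rfloor$ and $q=\lfloor m/10\rfloor$. By Proposition \ref{p:vol}, the volume of $\cK_{r,q}$ is at most $10^{-q^2}\exp(-0.01\gamma r^2+O(r\log r))$.

The coordinates of $F(x+\cdot)$ are $\int e^{itx}\varphi_k\,dW$. So the first $p$ coordinates of $F$, together with the first $q$ coordinates of $F(x+\cdot)$, form a complex Gaussian vector whose covariance is a Gram matrix $\Sigma$ as in the lemma. Its density is at most $1/\det\Sigma$. Multiplying by the volume of $\cK_{r,p}\times\cK_{r,q}$ gives the first bound.

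For the second, let $\eta\in\CC^q$ consist of the first $q$ coordinates of $F^\R(x+\cdot)$. The Hermitian covariance matrix $\Sigma$ of $(\eta,\bar\eta)$ is the Gram matrix of the functions $e^{\pm itx}\varphi_k$, $k<q$. The lemma applies to it, with $(q,q,2x)$ in place of $(p,q,x)$. The density of $\eta$ is at most $\pi^{-q}(\det\Sigma)^{-1/2}\le1/\det\Sigma$, since $\det\Sigma\le1$. Multiplying by the volume of $\cK_{r,q}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:gram}]
Let $u(z)=zj_p(z)$ and $w(s)=1-p(p+1)/s^2$. By \eqref{e:ode}, the derivative of $u^2+(u')^2/w$ is $-w'(u'/w)^2$. So this function decreases to $1$ on $(\sqrt{p(p+1)},\infty)$. Since $0.9|x|\ge1.8r$ and $p<1.74r$, we have $w(0.9x)\ge c$. By parity, one of the two functions
\[ g(z)=u(0.9z),\qquad g(z)=u'(0.9z) \]
therefore satisfies $|g(x)|\ge c$. It has exponential type $0.9$ and vanishes to order at least $p$ at the origin. Integrating by parts in $e_p(z)=\frac12\int e^{itz}\varphi_p(t)\,dt$ exhibits $u$ as the Fourier transform of a measure on $[-1,1]$ of total variation at most $p+1$. Hence $|g|\le p+1$ on $\R$.

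For $k<q$, let $h(z)=g(z)\,e_k((z-x)/10)$. Then $h\in\cH$ and $\|h\|\le Cr$. By its orders of vanishing at $0$ and $x$, the function $h$ is orthogonal to $e_l$ for $l<p$ and to $e_l(\cdot-x)$ for $l<k$. Comparing $k$-th Taylor coefficients at $x$ gives $|\langle h,e_k(\cdot-x)\rangle|=10^{-k}|g(x)|$. So $e_k(\cdot-x)$ lies at distance at least $c\,10^{-k}/r$ from the span of the functions that precede it. Since $(e_l)_{l<p}$ is orthonormal, $\det\Sigma$ is the product of the squares of these $q$ distances.
\end{proof}

\section{Splitting and universality}\label{s:split}

We now return to polynomials. From here on constants may depend on the law of $\xi_0$ and on the fixed number of points under consideration. We write $n^{-\infty}$ for a quantity that is $O(n^{-A})$ for every $A$.

\subsection{Set-up}
Fix $\kappa>0$ with $(1/2-\kappa)\nu>1$, and replace each $\xi_l$ by $\xi_l\mathbf 1\{|\xi_l|\le n^{1/2-\kappa}\}$. With probability $1-o(1)$ this does not change $P_n$. So we may assume that
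\begin{equation}\label{e:trunc}
|\xi_l|\le n^{1/2-\kappa},\qquad|\E\xi_l|\le Cn^{-1/2-\kappa},\qquad1-Cn^{-\kappa}\le\E\xi_l^2\le1 .
\end{equation}
Let $t_l=2l/n-1$ and
\[ f_n(z)=n^{-1/2}e^{-iz}P_n(e^{2iz/n})=n^{-1/2}\sum_{l=0}^n\xi_le^{it_lz}. \]
Let $\cX_n$ be the set of real parts of the zeros of $f_n$, and let $\ell=\pi n/2$. A gap of $\cX_n$ with midpoint $x\in[0,\ell]$ and half-length $\rho$ corresponds to an angular gap of length $4\rho/n$. It contributes the point $(x/\ell,\ell\lambda(\rho))$ to $\Psi_n$.

For the rest of the paper we fix the scales
\[ r=\sqrt{\gamma^{-1}\log n}-(\log\log n)^2,\quad\delta=e^{-r^{3/2}},\quad Y=\lceil e^{r^{5/3}}\rceil,\quad\eps=e^{-r^{7/4}},\quad L=n^{1/500}. \]
Then $1\le n\bar G\le e^{Cr\log^2r}$. In the list
\begin{equation}\label{e:scales}
n\bar G,\qquad e^{r^{4/3}},\qquad1/\delta,\qquad Y,\qquad1/\eps,\qquad L,
\end{equation}
each term eventually exceeds every fixed power of the previous one.

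The $k$-th coordinate of $f_n(x+\cdot)$ is
\begin{equation}\label{e:coord}
n^{-1/2}\sum_{l=0}^n\xi_le^{it_lx}\varphi_k(t_l).
\end{equation}
After division by $\sqrt{2k+1}$, this is a sum of independent terms bounded by $n^{-\kappa}$, with mean $o(1)$ and variance $O(1)$. We apply Bernstein's inequality for $k\le n^3$ and the trivial bound for $k>n^3$. Since $r^4\ge c\log^2n$, it follows that $f_n(x+\cdot)$ is $r$-tame with probability $1-n^{-\infty}$, uniformly in $x\in\R$. Any given translate of $F$ or $F^\R$ is $(r/2)$-tame with probability $1-n^{-\infty}$.

\subsection{Comparison with multiplicative error}
For a set $\cA$ of entire functions, let $\cA^+$ be the set of entire $g$ such that, for some $f\in\cA$,
\[ |f(z)-g(z)|<2\eps e^{|\im z|}\qquad\text{for all }|z|\le2Y . \]
Let $J=[L,\ell-L]$. Fix $k\ge1$, and consider points $x_1,\ldots,x_k$ and Gaussian functions $F_1,\ldots,F_k$ in one of two situations.
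\begin{itemize}
\item[(a)] The points lie in $J$ and are divided into groups of diameter at most $3L$, at mutual distance at least $L/3$. Each group is assigned an independent copy $\tilde F$ of $F$, and $F_i=\tilde F(x_i+\cdot)$ for $x_i$ in that group.
\item[(b)] We have $k=1$, $|x_1|\le3L$ and $F_1=F^\R(x_1+\cdot)$.
\end{itemize}

\begin{proposition}[Splitting]\label{p:split}
In either situation, uniformly over the points and over Borel sets $\cA_1,\ldots,\cA_k$ of entire functions,
\begin{align*}
\P\big[f_n(x_i+\cdot)\in\cA_i\ \forall i\big]&\le(1+o(1))\,\P\big[F_i\in\cA_i^+\ \forall i\big]+n^{-\infty},\\
\P\big[F_i\in\cA_i\ \forall i\big]&\le(1+o(1))\,\P\big[f_n(x_i+\cdot)\in\cA_i^+\ \forall i\big]+n^{-\infty}.
\end{align*}
The same holds if each $\xi_l$ is replaced by $(-1)^l\xi_l$.
\end{proposition}

The passage to Gaussian coefficients could also be deduced from Zaitsev's Gaussian approximation theorem \cite{Za}. We give a direct proof.

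\begin{proof}
We prove the first inequality; the second follows by exchanging roles. The only properties of the $\xi_l$ we use are independence and \eqref{e:trunc}, which gives the last assertion.

Let $M=10Y$ and $D=2kM=n^{o(1)}$. Let $X\in\R^D$ list the real and imaginary parts of the first $M$ coordinates of the functions $f_n(x_i+\cdot)$, and let $Z$ be the corresponding vector for the $F_i$. By \eqref{e:coord}, $X=\sum_l\xi_lv_l$ with deterministic $v_l$ satisfying $|v_l|\le n^{-1/2+o(1)}$. Let $Z'$ be obtained from $X$ by replacing the $\xi_l$ with independent standard Gaussians.

\smallskip\noindent\textit{Covariances.} The Hermitian and the bilinear covariances of the complex coordinates of $Z'$ have the form
\[ I_n(s)=n^{-1}\sum_le^{it_ls}\varphi_p(t_l)\varphi_q(t_l),\qquad p,q<M, \]
with $s=x_i-x_j$ and $s=x_i+x_j$ respectively. On $[-1,1]$ the function $\varphi_p\varphi_q$ and its derivative are at most $M^C$ in modulus. A Riemann sum estimate and summation by parts give
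\[ \Big|I_n(s)-\frac12\int_{-1}^1e^{its}\varphi_p\varphi_q\,dt\Big|\le\frac{M^C(1+|s|)}n,\qquad|I_n(s)|\le\frac{M^C}{\dist(s,\pi n\Z)}. \]
We use the first bound in situation (b), and for differences within a group in situation (a). In all other cases $\dist(s,\pi n\Z)\ge L/3$, the corresponding covariance of $Z$ vanishes, and we use the second bound. So the covariance matrices of $Z$ and $Z'$ differ entrywise by at most $n^{-1/500+o(1)}$.

\smallskip\noindent\textit{A test function that bounds its own derivatives.} Let $A\subset\R^D$ be the set of coordinate vectors of $k$-tuples of $r$-tame functions in $\cA_1\times\cdots\times\cA_k$. Let $N$ be a standard Gaussian vector in $\R^D$, let $\tau=\eps/(2\sqrt D\log n)$, and define
\[ \Phi(y)=\P\big[\dist(y+\tau N,A)<\eps/2\big]+e^{-(\log n)^2/4}. \]
Then $\Phi\ge1-n^{-\infty}$ on $A$, and $\Phi(y)\le\mathbf 1\{\dist(y,A)<\eps\}+n^{-\infty}$. For a unit vector $v$ and $j=1,2,3$,
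\[ \partial_v^j\Phi(y)=\tau^{-j}\,\E\big[\mathrm{He}_j(\langle N,v\rangle)\,\mathbf 1\{\dist(y+\tau N,A)<\eps/2\}\big], \]
where $\mathrm{He}_j$ is the Hermite polynomial. Splitting according to whether $|\langle N,v\rangle|\le\log n$, we obtain
\begin{equation}\label{e:self}
|\partial_v^j\Phi|\le B^j\Phi,\qquad B=C\tau^{-1}\log n=n^{o(1)}.
\end{equation}
In particular $\Phi(y+y')\le e^{B|y'|}\Phi(y)$.

\smallskip\noindent\textit{Interpolation.} By Taylor's formula, \eqref{e:trunc} and \eqref{e:self},
\[ \E\Phi(y+\xi_lv_l)=\Phi(y)+\tfrac12\partial^2_{v_l}\Phi(y)+O(n^{-1-\kappa/2})\,\Phi(y). \]
The same holds with a standard Gaussian in place of $\xi_l$, and both expectations are at least $\Phi(y)/2$. So replacing one coefficient by a Gaussian changes the expectation of $\Phi$ by a factor $1+O(n^{-1-\kappa/2})$. After $n+1$ replacements we get $\E\Phi(X)=(1+o(1))\E\Phi(Z')$.

Next take $Z$ and $Z'$ independent, and let $Z_t=\sqrt t\,Z+\sqrt{1-t}\,Z'$. Gaussian integration by parts and \eqref{e:self} give
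\[ \Big|\frac d{dt}\E\Phi(Z_t)\Big|\le D^2B^2n^{-1/500+o(1)}\,\E\Phi(Z_t), \]
so $\E\Phi(Z')=(1+o(1))\E\Phi(Z)$. Altogether,
\[ \P\big[f_n(x_i+\cdot)\in\cA_i\ \forall i\big]\le(1+o(1))\,\P[\dist(Z,A)<\eps]+n^{-\infty}. \]
Finally, suppose that $\dist(Z,A)<\eps$ and that each $F_i$ is $r$-tame. Then $F_i\in\cA_i^+$ for all $i$, by \eqref{e:K} and Cauchy--Schwarz for the first $M$ coordinates and by \eqref{e:tail} for the rest.
\end{proof}

Let $Q_\rho=\{|\re z|\le\rho,\ |\im z|\le Y\}$, and let $H_x(\rho)$ be the event that $f_n$ has no zero in $x+Q_\rho$. Let $\cN_\rho$ be the set of entire functions whose uniform distance on $D_\rho$ from some zero-free holomorphic function is less than $\frac12e^{-\rho^{3/2}}$.

\begin{corollary}\label{c:crude}
The following bounds hold uniformly in the points.
\begin{enumerate}
\item If $x\in J$, then $\P[H_x(r)]\le\P[f_n(x+\cdot)\in\cN_r]\le2\bar G$ and $\P[H_x(2r-1)]\le n^{-4+o(1)}$.
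\item Let $x_0,\ldots,x_k\in J$. If $2r\le|x_0-x_1|\le3L$ and all other pairs are at least $L/3$ apart, then $\P[\bigcap_{i=0}^kH_{x_i}(r)]\le n^{-k-1/100+o(1)}$.
\item If $r/2\le x\le3L$, then $\P[H_x(r/2)]+\P[H_{\ell+x}(r/2)]\le n^{-1/400+o(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\rho\in[r/2,2r]$ we have $D_\rho\subset Q_\rho$ and $2\eps e^{\rho\log\rho}<\frac12e^{-\rho^{3/2}}$. So $H_x(\rho)$ implies $f_n(x+\cdot)\in\cN_\rho$, and every $\rho$-tame element of $\cN_\rho^+$ lies in $\cV_\rho$. Now combine Proposition \ref{p:split} with Lemma \ref{l:stab}(1) and Proposition \ref{p:clus}, applied with $\rho$ in place of $r$. For the event near $\ell$, note that $f_n(\ell+\cdot)$ is a unimodular multiple of the function built from the coefficients $(-1)^l\xi_l$.
\end{proof}

\section{Poisson approximation}\label{s:pois}

\subsection{Method of moments}
We divide the bulk into \textit{windows} $x+I$, where
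\[ I=[-Y/2+2r,\,Y/2-2r],\qquad x\in\cG=Y\Z\cap[3L/2,\,\ell-3L/2]. \]
Let $\cE(\rho)$ be the set of entire functions that have no zero in $s+Q_\rho$ for some $s\in I$, and let
\[ \rho_x=\sup\{\rho:f_n(x+\cdot)\in\cE(\rho)\}. \]
Since $Q_\rho$ is compact, $\rho_x>\rho$ if and only if $f_n(x+\cdot)\in\cE(\rho)$. Call $x\in\cG$ \textit{isolated} if $\rho_{x'}\le r+1$ for every other $x'\in\cG$ with $|x'-x|\le L$.

For fixed $a>0$ let $\rho(a)=\inf\{\rho>0:\ell\lambda(\rho)<a\}$. By Theorem \ref{t:hole}, $\rho(a)=\sqrt{\gamma^{-1}\log n}+O(\log\log n)$, which lies in $[r+2,2r-1]$ for large $n$. By definition $\ell\lambda(\rho(a)-\delta)\ge a>\ell\lambda(\rho(a)+\delta)$. So Lemma \ref{l:reg} and \eqref{e:scales} give
\begin{equation}\label{e:level}
\ell\lambda(\rho)\to a\qquad\text{uniformly for }|\rho-\rho(a)|\le\delta .
\end{equation}

\begin{proposition}[Window probabilities]\label{p:win}
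Fix $a_1,\ldots,a_k>0$. Uniformly over $x_1,\ldots,x_k\in\cG$ at mutual distance greater than $L$,
\[ \P\big[\rho_{x_i}>\rho(a_i)\ \forall i\big]=(1+o(1))\prod_{i=1}^k\frac{a_iY}\ell . \]
\end{proposition}

\begin{proposition}[Reduction to windows]\label{p:red}
With probability $1-o(1)$ the following holds. The gaps of $\cX_n$ with midpoint in $[0,\ell]$ and half-length greater than $r+1$ are in bijection with the points $x\in\cG$ such that $\rho_x>r+1$. The gap attached to $x$ has its midpoint in $x+I$ and has half-length $\rho_x$, and every such $x$ is isolated.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main} assuming Propositions \ref{p:win} and \ref{p:red}]
Let $U_x=\ell\lambda(\rho_x)$. Since $\ell\lambda(r+1)\to\infty$ and $Y/\ell\to0$, Proposition \ref{p:red} allows us to replace $\Psi_n$ by
\[ \tilde\Psi_n=\sum_{x\in\cG\text{ isolated}}\delta_{(x/\ell,\,U_x)} . \]
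By \eqref{e:level}, for fixed $a<a'$ and large $n$,
\[ \{\rho_x>\rho(a)\}\subset\{U_x<a\}\subset\{\rho_x>\rho(a')\}. \]
So Proposition \ref{p:win} remains true for the events $\{U_{x_i}<a_i\}$.

Let $x_1,\ldots,x_k\in\cG$ be distinct, and consider the event that every $x_i$ is isolated and satisfies $U_{x_i}<a_i$. It is empty unless the mutual distances exceed $L$, so assume that they do. Suppose that $U_{x_i}<a_i$ for all $i$ but that some $x_i$ is not isolated. Then there is a further point $x_0\in\cG$, within distance $L$ of the set $\{x_1,\ldots,x_k\}$, with $\rho_{x_0}>r+1$. Relabel so that $x_1$ is nearest to $x_0$. Then $x_0$ is at least $L/2$ from $x_2,\ldots,x_k$.

For each $0\le i\le k$ there is an integer $s_i$, within $1/2$ of $x_i+I$, such that $H_{s_i}(r)$ occurs. Distinct windows are at least $4r$ apart, so these integers satisfy the hypotheses of Corollary \ref{c:crude}(2). There are $O(LY^k)$ choices for them. Hence requiring isolation lowers the probability by at most
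\[ LY^kn^{-k-1/100+o(1)}=o\big((Y/\ell)^k\big). \]

Now sum over $x_i\in\cG\cap\ell J_i$, where $J_1,\ldots,J_k\subset[0,1]$ are intervals. A proportion $o(1)$ of all $k$-tuples in $\cG$ contains two points within distance $L$. So the $k$-th factorial moment measure of $\tilde\Psi_n$ gives the set $\prod_i(J_i\times[0,a_i))$ a mass tending to $\prod_i|J_i|a_i$. Thus these measures converge vaguely to Lebesgue measure.

Consequently, if $B$ is a finite union of bounded rectangles, all factorial moments of $\tilde\Psi_n(B)$ converge to those of a Poisson variable with mean $|B|$. In particular $\E\tilde\Psi_n(B)\to|B|$ and $\P[\tilde\Psi_n(B)=0]\to e^{-|B|}$. By Kallenberg's criterion \cite[Theorem 4.7]{Ka}, these two limits imply convergence to the Poisson process.
\end{proof}

\subsection{Proof of Proposition \ref{p:win}}
Fix $a>0$ and let $|\rho-\rho(a)|\le\delta$. Only $n^{o(1)}$ fixed translates of $F$ appear below, so at a cost $n^{-\infty}$ we may assume that all of them are $r$-tame. We first show that
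\begin{equation}\label{e:gwin}
\P[F\in\cE(\rho)]=(1+o(1))\,aY/\ell .
\end{equation}
Let $N$ be the number of gaps of $\cX$ with midpoint in $I$ and half-length greater than $\rho$. By \eqref{e:level}, $\E N=|I|\lambda(\rho)=(1+o(1))aY/\ell$. Rounding midpoints to integers and using Proposition \ref{p:clus}, we get $\E[N(N-1)]\le Y^2n^{-1.01+o(1)}$. Hence $\P[N\ge1]=(1+o(1))aY/\ell$. Clearly $N\ge1$ implies $F\in\cE(\rho)$.

Conversely, suppose that $N=0$ and that $F$ has no zero in $s+Q_\rho$, where $s\in I$. There are two possibilities.
\begin{itemize}
\item The function $F$ has a zero with $|\re z-s|\le\rho$ and $|\im z|>Y$. By Lemma \ref{l:stab}(2) and a union bound over the integer nearest to $s$, this has probability at most $\bar GY^{1/5}$.
\item The interval $[s-\rho,s+\rho]$ lies in a gap of $\cX$ whose midpoint is outside $I$. Then this gap contains the $\rho$-neighbourhood of an endpoint of $I$, which has probability at most $2\bar G$.
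\end{itemize}
Both bounds are $o(Y/\ell)$ by \eqref{e:scales}. This proves \eqref{e:gwin}.

\smallskip
Next we show that the event is stable under perturbation. Fix a $\delta$-net $I'\subset I$ of $O(Y/\delta)$ points, and define $\cE'(\rho)$ like $\cE(\rho)$ but with $s\in I'$. Then
\[ \cE(\rho+\delta)\subset\cE'(\rho)\subset\cE(\rho). \]
Let $B(\rho)$ be the event that, for some $s\in I'$, we have $F(s+\cdot)\in\cV_r$ and $|F(s+z)|\le2\eps e^{|\im z|}$ at some $z\in\partial Q_\rho$. On this event, \eqref{e:tame} gives $|F(s+z)|\le Y^4\eps e^{|\im z|}$ at one of the $O(Y/\eps)$ points of a fixed $\eps$-net of $\partial Q_\rho$. By Lemma \ref{l:stab}(3) and \eqref{e:scales},
\[ \P[B(\rho)]\le C\bar GY^{11}\eps/\delta=o(1/n). \]

Now let $\rho=\rho(a)$. Suppose that $F\in\cE'(\rho-\delta)^+$, and let $s\in I'$ be the centre of the rectangle on which the nearby function is zero-free. Then $F(s+\cdot)\in\cV_r$. By Rouch\'e's theorem, either $B(\rho-\delta)$ occurs or $F$ has no zero in that rectangle. Since $\cE(\rho)\subset\cE'(\rho-\delta)$, it follows from \eqref{e:gwin} that
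\[ \P[F\in\cE(\rho)^+]\le\P[F\in\cE(\rho-\delta)]+o(1/n)=(1+o(1))\,aY/\ell . \]
In the other direction, let $\cA$ be the set of entire $g$ such that, for some $s\in I'$, $g$ has no zero in $s+Q_\rho$ and $|g(z)|>2\eps e^{|\im z|}$ on its boundary. Rouch\'e's theorem gives $\cA^+\subset\cE(\rho)$, and
\[ \P[F\in\cA]\ge\P[F\in\cE(\rho+\delta)]-\P[B(\rho)]-n^{-\infty}=(1+o(1))\,aY/\ell . \]
The two inequalities of Proposition \ref{p:split}, with each $x_i$ forming its own group, now give the upper and the lower bound. \qed

\subsection{Roots far from the unit circle}
The next lemma allows us to pass from rectangles to full strips. The deterministic estimate in its proof is a variant of Hall's lemma on radial projections.

\begin{lemma}\label{l:farpoly}
With probability $1-o(1)$, there is no $x\in J\cap\Z$ such that $H_x(r)$ occurs and $f_n$ has a zero with $|\re z-x|\le4r$ and $|\im z|\ge Y$.
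\end{lemma}

\begin{proof}
Reversing the order of the coefficients reflects the zeros of $f_n$ in the real axis. So it suffices to treat zeros with $\im z\ge Y$. These correspond to roots $w$ of $P_n$ with
\begin{equation}\label{e:w}
0<|w|\le e^{-2Y/n},\qquad|\arg w-2x/n|\le8r/n .
\end{equation}
Let $N=\lfloor n/\sqrt Y\rfloor$, and let $l_0$ be the index of the first non-zero coefficient. With probability $1-o(1)$ we have $l_0\le N/2$ and $|\xi_{l_0}|\ge1/n$. On this event put
\[ P^*(w)=\sum_{l=l_0}^N\xi_lw^{l-l_0},\qquad u=\log\big(n^2/|P^*|\big). \]
Then $u\ge0$ on the closed unit disc and $u(0)\le3\log n$. At a root of $P_n$ satisfying \eqref{e:w} we have $|P^*(w)|\le n^2|w|^{N/2}$, so $u(w)\ge\sqrt Y/2$.

Let $\mathcal S$ be the set of $x\in J\cap\Z$ for which some $w$ satisfying \eqref{e:w} has $u(w)\ge\sqrt Y/2$. Off the event above, set $\mathcal S=\emptyset$. The set $\mathcal S$ depends only on $\xi_0,\ldots,\xi_N$. We claim that
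\begin{equation}\label{e:S}
|\mathcal S|\le nY^{-1/3}.
\end{equation}

Let $b$ run over the zeros of $P^*$ in the open unit disc, with multiplicity. By the Poisson--Jensen formula,
\[ u(w)=\sum_b\log\frac{|1-\bar bw|}{|w-b|}+\frac1{2\pi}\int_0^{2\pi}\frac{1-|w|^2}{|e^{i\theta}-w|^2}\,u(e^{i\theta})\,d\theta . \]
Taking $w=0$ shows that $|b|\ge n^{-3}$, and that the measure $\mu=\sum_b(1-|b|)\delta_{\arg b}+u(e^{i\theta})\,d\theta/2\pi$ on the circle has mass at most $3\log n$.

Discard the $O(Nr)$ integers $x$ for which $2x/n$ is within $9r/n$ of some $\arg b$. For any remaining $x\in\mathcal S$, the associated $w$ satisfies $|w-b|\ge n^{-4}$ for all $b$. The term of $b$ in the formula above equals $-\frac12\log(1-t_b)$, where
\[ t_b=\frac{(1-|b|^2)(1-|w|^2)}{|1-\bar bw|^2}\le1-\frac{n^{-8}}4 . \]
By convexity, this term is at most $Ct_b\log n$. Let $h=1-|w|\ge Y/n$. We have $|1-\bar b'w|\ge c(h+|\arg b'-\arg w|)$ whenever $0<|b'|\le1$, with angular distances measured on the circle. Since $h$ is much larger than $r/n$, every $\theta_0$ within $1/n$ of $2x/n$ satisfies
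\[ \frac{\sqrt Y}2\le u(w)\le C\log n\int\frac{h\,d\mu(\theta)}{(h+|\theta-\theta_0|)^2}\le C(\log n)\,\mathcal M\mu(\theta_0), \]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. By its weak $(1,1)$ bound, the number of such $x$ is $O(nY^{-1/2}\log^2n)$. This proves \eqref{e:S}.

Let $\tilde f_n$ be obtained from $f_n$ by resampling $\xi_0,\ldots,\xi_N$. It has the law of $f_n$ and is independent of $\mathcal S$. By the argument following \eqref{e:coord}, with probability $1-n^{-\infty}$ the function $\sqrt{n/N}\,(f_n-\tilde f_n)(x+\cdot)$ is $r$-tame for every $x\in J\cap\Z$. In that case \eqref{e:tame} gives
\[ \sup_{x+D_r}|f_n-\tilde f_n|\le Y^{-1/4}e^{2r\log r}<\tfrac12e^{-r^{3/2}}, \]
so $H_x(r)$ implies $\tilde f_n(x+\cdot)\in\cN_r$. By independence, Corollary \ref{c:crude}(1) and \eqref{e:scales},
\[ \P\big[H_x(r)\text{ occurs for some }x\in\mathcal S\big]\le2n\bar GY^{-1/3}+n^{-\infty}\to0 .\qedhere \]
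\end{proof}

\subsection{Proof of Proposition \ref{p:red}}
With probability $1-o(1)$, the conclusion of Lemma \ref{l:farpoly} holds together with the following four properties.
\begin{enumerate}
\item[(i)] $H_s(r+1)$ fails for every real $s$ within $2L$ of $0$ or $\ell$.
\item[(ii)] $H_x(2r-1)$ fails for every $x\in J\cap\Z$.
\item[(iii)] $H_x(r)$ fails for every $x\in J\cap\Z$ within $2r+1$ of $Y(\Z+\frac12)$.
\item[(iv)] $H_x(r)\cap H_{x'}(r)$ fails for all $x,x'\in J\cap\Z$ with $2r\le|x-x'|\le3L$.
\end{enumerate}
For (ii)--(iv), Corollary \ref{c:crude} bounds the probabilities of failure by $n^{-3+o(1)}$, $O(n\bar Gr/Y)$ and $Ln^{-1/100+o(1)}$ respectively. For (i), the zeros of $f_n$ are symmetric about the lines $\re z=0$ and $\re z=\ell$, so we may assume that $s$ or $s-\ell$ lies in $[0,2L]$. Then $H_s(r+1)$ implies $H_x(r/2)$ or $H_{\ell+x}(r/2)$ for some $x\in(r/2+\Z)\cap[r/2,3L]$. By Corollary \ref{c:crude}(3), this has probability at most $Ln^{-1/400+o(1)}=o(1)$.

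Assume all of these properties. A \textit{truncated gap} is a gap between the real parts of those zeros of $f_n$ that satisfy $|\im z|\le Y$. Call a gap \textit{long} if its half-length exceeds $r+1$. The \textit{core} of a long truncated gap is the set of its points $s$ for which $H_s(r+1)$ occurs. This is an interval containing the midpoint.

By (i), a core that meets $[0,\ell]$ lies in $[2L,\ell-2L]$. By (iii), it then lies in a single window $x+I$ with $x\in\cG$. By (iv), the midpoints of two such cores are more than $2L$ apart. Hence $\rho_x>r+1$ exactly when $x+I$ contains a core. In that case the core is unique, $\rho_x$ is the half-length of its truncated gap, and $x$ is isolated.

By (ii), each of these truncated gaps has half-length at most $2r$. Lemma \ref{l:farpoly}, applied to the integer nearest to its midpoint, shows that it is a gap of $\cX_n$. Conversely, a long gap of $\cX_n$ with midpoint in $[0,\ell]$ is contained in a long truncated gap whose core contains that midpoint. The latter is itself a gap of $\cX_n$, so the two coincide. \qed

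\end{document}
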